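\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\bm{m}}
\newcommand{\p}{\bm{p}}
\newcommand{\s}{\bm{s}}
\newcommand{\vv}{\bm{v}}
\newcommand{\w}{\bm{w}}
\newcommand{\x}{\bm{x}}
\newcommand{\hstar}{h^\ast}
\newcommand{\Ehr}{\operatorname{Ehr}}
\newcommand{\spn}{\operatorname{span}}

\title{Symmetric decompositions of $\hstar$-polynomials without triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lattice points in the dilates of a rational polytope $P$ are encoded by its $\hstar$-polynomial. By work of Betke--McMullen (1985), Stapledon (2009), and Beck--Braun--Vindas-Mel\'endez (2022), this polynomial, suitably normalized, splits into two palindromic parts with nonnegative coefficients. Bajo and Beck (2023) simplified the proof using half-open triangulations and identified the first part as the $\hstar$-polynomial of $\partial P$. We give a shorter, self-contained proof. It rests on one observation: when a cone in generic position slides into itself, the lattice points it loses are partitioned by finitely many translates of its facets. We need no triangulations, no fundamental parallelepipeds, and no prior results from Ehrhart theory.
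\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P\subset\R^d$ be a $d$-dimensional polytope with vertices in $\Q^d$, and let $q$ be its \emph{denominator}, the least positive integer for which the vertices of $qP$ lie in $\Z^d$. Ehrhart~\cite{ehrhart} showed that the \emph{Ehrhart series} of $P$ has the form
\[
  \Ehr_P(z):=1+\sum_{n\ge1}\bigl|nP\cap\Z^d\bigr|\,z^n=\frac{\hstar_P(z)}{(1-z^q)^{d+1}}
\]
for a polynomial $\hstar_P(z)$, called the \emph{$\hstar$-polynomial} of $P$. For the interior and the boundary of $P$ one sets
\[
  \Ehr_{P^\circ}(z):=\sum_{n\ge1}\bigl|nP^\circ\cap\Z^d\bigr|\,z^n=\frac{\hstar_{P^\circ}(z)}{(1-z^q)^{d+1}}
  \quad\text{and}\quad
  \Ehr_P(z)-\Ehr_{P^\circ}(z)=\frac{\hstar_{\partial P}(z)}{(1-z^q)^{d}}\,.
\]

Stanley~\cite{stanleydecomp} proved that the coefficients of $\hstar_P(z)$ are nonnegative. Our subject is the following refinement. It is due to Betke--McMullen~\cite{betkemcmullen} for $q=\ell=1$, to Stapledon~\cite{stapledon} for $q=1$, and to Beck--Braun--Vindas-Mel\'endez~\cite{bbv} in general. We state it in the form proved by Bajo--Beck~\cite[Theorem~1.1 and Section~4]{bajobeck}, which includes the interpretation of $a(z)$.

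\begin{thm}\label{thm:main}
Suppose $P\subset\R^d$ is a rational $d$-polytope with denominator $q$, and $\ell$ is the least positive integer with $\ell P^\circ\cap\Z^d\neq\varnothing$. Then
\[
  \frac{1+z+\dots+z^{\ell-1}}{1+z+\dots+z^{q-1}}\,\hstar_P(z)=a(z)+z^\ell\,b(z)
\]
for polynomials $a(z)$ and $b(z)$ that have nonnegative integer coefficients and are palindromic:
\begin{equation}\label{eq:pal}
  z^{qd}\,a(\tfrac1z)=a(z)\qquad\text{and}\qquad z^{qd-\ell}\,b(\tfrac1z)=b(z)\,.
\end{equation}
Moreover, $a(z)=\hstar_{\partial P}(z)$.
\end{thm}

The decomposition is unique: if $f(z)=a(z)+z^\ell\,b(z)$, then \eqref{eq:pal} gives $z^{qd}f(\frac1z)=a(z)+b(z)$, and these two equations determine $a(z)$ and $b(z)$. The nonnegativity of $a(z)$ and of $b(z)$ yields the inequalities of Hibi~\cite{hibi} and of Stanley~\cite{stanleyineq}, respectively, together with their rational versions~\cite{bbv}.

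The proofs in~\cite{bbv,betkemcmullen,stapledon} depend on the nonnegativity and symmetry of $h$-vectors of links in a triangulation. The proof of Bajo and Beck, the simplest one we know of, avoids $h$-vectors. It triangulates $\partial P$, makes the triangulation disjoint by a visibility construction, compares the fundamental parallelepiped of each half-open simplex with that of a pyramid over it, and then invokes Ehrhart--Macdonald reciprocity~\cite{macdonald}. Recently, Juhnke and Schlie~\cite{juhnkeschlie} proved a weighted generalization by means of Cohen--Macaulay modules.

Our goal is a proof that needs none of these tools and assumes only the description of a polyhedral cone by its facets. With $C$ denoting the cone over $P$, the plan is this:
\begin{itemize}
\item put a cone in generic position and slide it into itself, so that each lattice point it loses leaves through exactly one facet;
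\item slide along an edge and induct on the dimension, to see that generic translates of the faces of $C$ have nonnegative $\hstar$-polynomials and satisfy reciprocity;
\item slide $C$ along a lowest interior lattice point: the boundary lattice points leave first and give $a(z)$, and those that leave later give $z^\ell\,b(z)$.
\end{itemize}

Several ideas here are borrowed. Generic translation, and the use of opposite translations to pass between a cone and its interior, come from the ``irrational'' proofs of Beck and Sottile~\cite{becksottile}, who apply them to a triangulated cone. Passing repeatedly from a vertex to the facets that miss it is the recursion behind the pulling triangulations in~\cite{stanleydecomp}. Sam and Woods~\cite{samwoods} proved Ehrhart's theorem and reciprocity by an induction that slices pyramids parallel to their bases; their argument uses inclusion--exclusion and does not address nonnegativity. Comparing the interior of $C$ with a lattice translate of $C$ is the geometric form of embedding a ring into its canonical module, as in~\cite{stanleyineq} and~\cite{juhnkeschlie}. What we contribute is the subtraction-free recursion that comes from Lemma~\ref{lem:slide}, and the observation that this one lemma proves all of Theorem~\ref{thm:main}.

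Sections~\ref{sec:slide}, \ref{sec:hstar}, and~\ref{sec:proof} carry out the three steps above, in that order.

\section{Sliding a Cone}\label{sec:slide}

Let
\[
  C:=\{(\mu\x,\mu):\x\in P,\ \mu\ge0\}\subset\R^{d+1}.
\]
We recall the standard facts about its faces (see, e.g., \cite[Chapters~1 and~2]{ziegler}). A face $K$ of $C$ of dimension $k\ge1$ is generated by lattice points of the form $(q\p,q)$, with $\p$ a vertex of $P$. For each facet $F$ of $K$ there is a linear form $\lambda_F$ on $\R^{d+1}$ with integer coefficients such that
\[
  K=\{\x\in\spn K:\lambda_F(\x)\ge0\text{ for all }F\}
  \qquad\text{and}\qquad
  F=\{\x\in K:\lambda_F(\x)=0\}\,.
\]
Two distinct facets of $K$ meet in a face of dimension at most $k-2$. Since $K$ contains no line, only the origin lies in all of its facets.

For a subset $X$ of a translate of $C$, define the formal Laurent series
\[
  \sigma_X(z):=\sum_{\m\in X\cap\Z^{d+1}}z^{m_{d+1}}.
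\]
Thus $\sigma_C(z)=\Ehr_P(z)$ and $\sigma_{C^\circ}(z)=\Ehr_{P^\circ}(z)$. Translating $X$ by a lattice point with last coordinate $j$ multiplies $\sigma_X(z)$ by $z^j$.

An affine subspace is \emph{rational} if it is the affine hull of some rational points. We call $\s\in\R^{d+1}$ \emph{$k$-generic} if it lies in no rational affine subspace of dimension less than $k$. There are only countably many rational affine subspaces, so the $(d+1)$-generic points are dense. If $\s$ is $k$-generic and $\vv\in\Q^{d+1}$, then $-\s$ and $\s+\vv$ are $k$-generic as well. Furthermore,
\begin{equation}\label{eq:generic}
  \s+t\vv\ \text{ is $(k-1)$-generic for every }t\in\R\,,
\end{equation}
because $\s+t\vv\in A$ implies $\s\in A+\R\vv$.

\begin{lem}\label{lem:slide}
Let $K$ be a face of $C$ of dimension $k\ge1$, let $\vv\in K$ be rational and nonzero, and let $\s$ be $k$-generic. Then
\[
  \sigma_{\s+K}(z)-\sigma_{\s+\vv+K}(z)=\sum_{F\not\ni\vv}\ \sum_{0<t<1}\sigma_{\s+t\vv+F}(z)\,,
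\]
where $F$ runs over the facets of $K$ that do not contain $\vv$, and $t$ is real. Only finitely many summands are nonzero.
\end{lem}

\begin{proof}
The facets in the sum are those with $\lambda_F(\vv)>0$, and there is at least one of them. If $\s+t\vv+F$ contains a lattice point, then $\lambda_F(\s)+t\,\lambda_F(\vv)\in\Z$, which holds for only finitely many $t\in(0,1)$.

All sets in the identity are contained in $\s+K$, so fix a lattice point $\m\in\s+K$. For $t\ge0$, we have $\m\in\s+t\vv+K$ if and only if
\[
  t\le\tau:=\min_{F\not\ni\vv}\frac{\lambda_F(\m-\s)}{\lambda_F(\vv)}\,.
\]
Hence the left-hand side counts $\m$ once if $\tau<1$, and not at all otherwise. For a facet $F\not\ni\vv$, we have $\m\in\s+t\vv+F$ if and only if $t=\tau$ and $F$ attains the minimum. So it suffices to show that $\tau\neq0$ and that just one facet attains the minimum.

If $\tau=0$, then $\s\in\m+\spn F$ for some facet $F$. If two facets $F\ne F'$ attain the minimum, then $\s\in\m+\R\vv+\spn(F\cap F')$. In both cases $\s$ lies in a rational affine subspace of dimension less than $k$, a contradiction.
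\end{proof}

\section{The $\hstar$-polynomial of a Translated Cone}\label{sec:hstar}

For a face $K$ of $C$ and a point $\s\in\R^{d+1}$, set
\[
  \hstar_{\s+K}(z):=(1-z^q)^{\dim K}\,\sigma_{\s+K}(z)\,.
\]
The next statement is known in substance: it is a translated form of Stanley's nonnegativity and reciprocity theorems~\cite{stanleyrec,stanleydecomp}; see~\cite{becksottile} and~\cite[Section~8]{hmy}. Lemma~\ref{lem:slide} proves both at once.

\begin{prop}\label{prop:cone}
Let $K$ be a face of $C$ of dimension $k\ge0$ and let $\s$ be $k$-generic. Then $\hstar_{\s+K}(z)$ is a Laurent polynomial with nonnegative integer coefficients, and
\[
  \hstar_{-\s+K}(z)=z^{qk}\,\hstar_{\s+K}(\tfrac1z)\,.
\]
\end{prop}

\begin{proof}
We use induction on $k$. If $k=0$, then $\hstar_{\pm\s+K}(z)$ equals $z^{\pm s_{d+1}}$ when $\s$ is a lattice point and $0$ otherwise, so both claims hold.

For $k\ge1$, choose a lattice point $\vv\in K$ with last coordinate $q$. Then $\sigma_{\s+\vv+K}(z)=z^q\,\sigma_{\s+K}(z)$, so multiplying the identity in Lemma~\ref{lem:slide} by $(1-z^q)^{k-1}$ gives
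\begin{equation}\label{eq:recursion}
  \hstar_{\s+K}(z)=\sum_{F\not\ni\vv}\ \sum_{0<t<1}\hstar_{\s+t\vv+F}(z)\,.
\end{equation}
By~\eqref{eq:generic}, the induction hypothesis applies to every summand. This proves the first claim. For the second, write down~\eqref{eq:recursion} for $-\s$ and replace $t$ by $1-t$:
\begin{align*}
  \hstar_{-\s+K}(z)
  &=\sum_{F\not\ni\vv}\ \sum_{0<t<1}\hstar_{\vv-(\s+t\vv)+F}(z)\\
  &=\sum_{F\not\ni\vv}\ \sum_{0<t<1}z^q\,z^{q(k-1)}\,\hstar_{\s+t\vv+F}(\tfrac1z)
   =z^{qk}\,\hstar_{\s+K}(\tfrac1z)\,.\qedhere
\end{align*}
\end{proof}

\section{A Proof of Theorem~\ref{thm:main} via Sliding}\label{sec:proof}

We now apply Lemma~\ref{lem:slide} to $C$ itself, this time in an interior direction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\w\in C^\circ$ be a lattice point with last coordinate $\ell$. Throughout, $F$ runs over the facets of $C$, so $\lambda_F(\w)>0$. Choose a rational $\varepsilon\in(0,1)$ with $\varepsilon\,\lambda_F(\w)<1$ for all $F$, and then a $(d+1)$-generic point $\s$ with
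\[
  -\varepsilon\,\lambda_F(\w)<\lambda_F(\s)<0\qquad\text{for all }F\,.
\]
This is possible because the inequalities define an open set containing $-\frac\varepsilon2\w$. Now $\lambda_F(\s)$ lies in $(-1,0)$, while $\lambda_F(-\s)$ and $\lambda_F(\s+\varepsilon\w)$ lie in $(0,1)$. Since $\lambda_F$ is integer-valued on $\Z^{d+1}$, the cone $\s+C$ has the same lattice points as $C$, and both $-\s+C$ and $\s+\varepsilon\w+C$ have the same lattice points as $C^\circ$. Therefore
\begin{equation}\label{eq:positions}
\begin{gathered}
  \sigma_{\s+C}(z)=\Ehr_P(z)\,,\qquad \sigma_{\s+\w+C}(z)=z^\ell\,\Ehr_P(z)\,,\\
  \sigma_{-\s+C}(z)=\sigma_{\s+\varepsilon\w+C}(z)=\Ehr_{P^\circ}(z)\,.
\end{gathered}
\end{equation}

Apply Lemma~\ref{lem:slide} twice, first starting at $\s$ with $\vv=\varepsilon\w$, and then starting at $\s+\varepsilon\w$ with $\vv=(1-\varepsilon)\w$. After multiplying by $(1-z^q)^d$ and reparametrizing $t$, we obtain
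\begin{align*}
  a(z)&:=(1-z^q)^d\bigl(\Ehr_P(z)-\Ehr_{P^\circ}(z)\bigr)=\sum_F\ \sum_{0<t<\varepsilon}\hstar_{\s+t\w+F}(z)\,,\\
  z^\ell\,b(z)&:=(1-z^q)^d\bigl(\Ehr_{P^\circ}(z)-z^\ell\,\Ehr_P(z)\bigr)=\sum_F\ \sum_{\varepsilon<t<1}\hstar_{\s+t\w+F}(z)\,.
\end{align*}
By~\eqref{eq:generic} and Proposition~\ref{prop:cone}, $a(z)$ and $b(z)$ are Laurent polynomials with nonnegative integer coefficients. Neither contains a negative power of $z$, because $\Ehr_P(z)$ is a power series and, by the minimality of $\ell$, so is $z^{-\ell}\Ehr_{P^\circ}(z)$.

By definition, $a(z)=\hstar_{\partial P}(z)$ and
\[
  a(z)=\frac{\hstar_P(z)-\hstar_{P^\circ}(z)}{1-z^q}\,,\qquad
  b(z)=\frac{z^{-\ell}\,\hstar_{P^\circ}(z)-\hstar_P(z)}{1-z^q}\,.
\]
Hence $a(z)+z^\ell\,b(z)=\frac{1-z^\ell}{1-z^q}\,\hstar_P(z)$, which is the required decomposition.

Finally, \eqref{eq:positions} and Proposition~\ref{prop:cone} for $K=C$ show that the involution $f(z)\mapsto z^{q(d+1)}f(\frac1z)$ exchanges $\hstar_P(z)$ and $\hstar_{P^\circ}(z)$. Consequently,
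\begin{align*}
  z^{qd}\,a(\tfrac1z)&=\frac{\hstar_{P^\circ}(z)-\hstar_P(z)}{z^q-1}=a(z)\,,\\
  z^{qd-\ell}\,b(\tfrac1z)&=\frac{\hstar_P(z)-z^{-\ell}\,\hstar_{P^\circ}(z)}{z^q-1}=b(z)\,.\qedhere
\end{align*}
\end{proof}

\begin{rmk}
We did not assume that $\hstar_P(z)$ is a polynomial. This fact, Stanley's nonnegativity theorem, and Ehrhart--Macdonald reciprocity all follow from Proposition~\ref{prop:cone} and~\eqref{eq:positions}. Nor did we use the minimality of $q$: the proof works for every positive integer $q$ such that $qP$ has integral vertices, which is the generality needed for the rational dilations in~\cite[Section~6]{bajobeck}.
\end{rmk}

\begin{exmp}
For $P=[-\frac23,\frac23]$ we have $q=3$, $\ell=1$, and $\w=(0,1)$. The facets of $C$ are two rays, with linear forms $2x_2\pm3x_1$. As $t$ goes from $0$ to $1$, the value of each form at $\s+t\w$ passes through the integers $0$ and $1$.

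At the value $0$, the rays pick up the lattice points $(\mp2j,3j)$ for $j\ge0$, except that the origin goes only to the ray that arrives first. Their contributions are $1$ and $z^3$. At the value $1$, they pick up the points $(\mp(1+2j),2+3j)$ for $j\ge0$, and each ray contributes $z^2$. So $a(z)=1+z^3$ and $b(z)=2z$, in agreement with
\[
  \hstar_P(z)=1+z+3z^2+3z^3+3z^4+z^5=(1+z+z^2)(1+2z^2+z^3)\,.
\]
Here $\deg b(z)<qd-\ell$, which is why~\eqref{eq:pal} specifies the degrees of symmetry.
\end{exmp}

\end{document}
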